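# Nested arquile varieties: varieties consisting of power series in nested sets of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a system $f(x,y)=0$ in several variables $x$, where each unknown may depend only on an initial segment of these variables. In characteristic zero we prove that its space of power series solutions is a countable disjoint union of locally closed strata, each of which projects isomorphically onto the product of a smooth finite dimensional variety with a monomial module. The equations are arbitrary formal series in the innermost variables and unknowns, and algebraic in the others. This extends the structure theorem of Hauser and Woblistin from one variable to the setting of nested Artin approximation. The result also holds for convergent series. It fails if either the algebraicity or the nesting is dropped. The main tool is a refinement of Néron–Popescu desingularization which produces parametrizations of constant rank.

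## 1. Concepts and results

Let $\mathbf k$ be a field of characteristic zero. Fix variables $x=(x_1,\dots,x_n)$ and integers $1\le n_1\le\dots\le n_r=n$, and put $x^i=(x_1,\dots,x_{n_i})$. The unknowns come in blocks $y=(y^1,\dots,y^r)$, with $m_i$ unknowns in $y^i$. A power series vector is *nested* if its $i$-th block depends only on $x^i$. The nested vectors without constant term form the space
$$\mathcal A=\prod_{i=1}^r\big((x^i)\,\mathbf k[[x^i]]\big)^{m_i},$$
which we regard as the affine scheme whose coordinates are the coefficients of the series.

The equations are taken from the Henselization $\mathcal B$ of $\mathbf k[[x^1,y^1]][x,y]$ at the origin. This ring contains all algebraic power series in $(x,y)$, and for $r=1$ it consists of all formal power series. A vector $f\in\mathcal B^p$ defines the *nested arquile variety*
$$\mathcal Y(f)=\{y\in\mathcal A,\ f(x,y(x))=0\},$$
a closed subscheme of $\mathcal A$ which we give its reduced structure.

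**Example.** Consider $u=v_1\varphi_1+\dots+v_q\varphi_q$, with $u$ in the first block and the other unknowns in the second. A solution consists of generators $\varphi$ of an ideal, an element $u$ of the elimination ideal $(\varphi)\cap\mathbf k[[x^1]]$, and a representation of this element.

For $n=1$, Hauser and Woblistin [HW] proved that $\mathcal Y(f)$ decomposes into countably many strata, each isomorphic to the product of a finite dimensional variety with a free module. Related results on arc spaces are in [DLo, Dr, Bo, Ch]. The method of [HW] is Weierstrass division by a Jacobian minor. It also applies in several variables as long as there is no nesting, see [Ha].

Nesting is not preserved by Weierstrass division. What is known in this case is Popescu's nested approximation theorem [Po] and its parametrized form [Sp, BPR]: every nested solution of algebraic equations is a member of a nested algebraic family of solutions. See [Ro] for a survey. These families overlap and are in general not injective, and we know of no earlier product decomposition of the solution space.

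A *monomial module* $\mathcal V\subset\mathcal A$ is a product of monomial ideals, possibly zero, one for each unknown. As a scheme it is a point or $\mathbb A^\infty$. A *cell* is a locally closed subscheme $\mathcal C\subset\mathcal A$ such that the projection onto the coefficients of some monomial module $\mathcal V$ and finitely many further coefficients is an isomorphism
$$\mathcal C\xrightarrow{\ \cong\ }Z\times\mathcal V,$$
with $Z$ a smooth irreducible affine variety.

**Theorem 1.1 (Structure of nested arquile varieties).** *Let $f\in\mathcal B^p$.*

*(a) The variety $\mathcal Y(f)$ is a countable disjoint union of cells $\mathcal C_j\cong Z_j\times\mathcal V_j$.*

*(b) Assume that $\mathbf k$ is a valued field and that $f$ has entries in the Henselization of $\mathbf k\{x^1,y^1\}[x,y]$. Then the cells can be chosen so that a $\mathbf k$-point of $\mathcal C_j$ is convergent if and only if its component in $\mathcal V_j$ is convergent.*

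**Remarks 1.2.** (a) The partition is one of all scheme points, so it describes the solutions over every extension field of $\mathbf k$.

(b) For $n=1$ the modules $\mathcal V_j$ are free, and we recover the product decomposition of [HW] for formal and convergent series in characteristic zero, with smooth factors $Z_j$. The main content of the theorem is the case $r\ge2$.

(c) Both hypotheses are needed. Assertion (a) is false for nested solutions of arbitrary convergent equations. It is also false for polynomial equations whose unknowns depend on non-nested sets of variables. See Section 8.

(d) We do not know whether the theorem holds in positive characteristic, where [HW] applies for $n=1$ over perfect fields. Nor do we prove the analogue of (b) for algebraic series.

**Corollary 1.3.** *The variety $\mathcal Y(f)$ has at most countably many irreducible components. Each of them contains a dense open cell, so its function field is purely transcendental over a finitely generated extension of $\mathbf k$.*

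Indeed, the cell containing the generic point of a component is dense and locally closed in that component.

The main technical result sharpens Popescu's desingularization theorem.

**Theorem 1.4 (Desingularization of constant rank).** *Let $K$ be a field of characteristic zero and $\Lambda=K[[x]]$. Let $X$ be a finitely generated $K$-algebra and $P\in X^M$. Every $K$-algebra homomorphism $X\to\Lambda$ factors through a smooth $K$-algebra $B$ with the following property: each $K$-derivation $B\to\Lambda$ killing $P$ is a $\Lambda$-linear combination of $K$-derivations $B\to B$ killing $P$.*

*Outline of the proof of the structure theorem.* Given a solution $s$, we construct a nested family through $s$ whose infinitesimal redundancy comes from vector fields. The construction descends through the blocks. At each block, Theorem 1.4 gives constant rank, and a canonical operation called deflation makes the fiber over the earlier blocks smooth. Flowing along the vector fields then moves $s$ into a monomial slice, on which the family is an immersion. Only countably many slices occur, and they can be made disjoint.

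*Organization of the paper.* Section 2 collects preliminaries and Section 3 treats deflation. Theorem 1.4 is proved in Section 4. Sections 5, 6 and 7 construct the family, the cells and the partition. Section 8 contains the counterexamples.

## 2. Tame series and germs

Choose a countable subfield $k\subset\mathbf k$ over which $f$ is defined. Until Section 7, the schemes $\mathcal A$ and $\mathcal Y=\mathcal Y(f)$ are taken over $k$, and $K$ is an extension field of $k$. We write $\Lambda=K[[x]]$ and $\Lambda_i=K[[x^i]]$, and $\mathfrak m$ for the ideal generated by the $x$-variables. Sections 3 and 4 apply to any number of variables.

*Popescu's theorem* [Po, Sp]. If $R\to R'$ is a regular homomorphism of Noetherian rings, then every homomorphism from a finitely generated $R$-algebra to $R'$ factors through a smooth $R$-algebra.

*The equations.* The vector $f$ is defined on an étale neighborhood of the origin. Add the coordinates of this neighborhood to the last block of unknowns. Add to the first block the finitely many coefficients from $k[[x^1,y^1]]$ that occur, minus their constant terms. The system then takes the form
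$$\tilde f(x,y)=0,\qquad g(x^1,y^1)=0,\tag{2.1}$$
with $\tilde f$ polynomial and $g$ formal. The added unknowns are power series in $x$ and the original ones, and those added to the first block involve only $x^1$ and $y^1$.

*Tame series.* A power series over $K$, in any variables, is *tame* if it is obtained from polynomials and the components of $g$ in finitely many steps of the following kinds: sums, products, partial derivatives, substitution of series without constant term, Weierstrass division, and the implicit function theorem. This is a variant of the Weierstrass systems of [DLi1].

Each step requires the inversion of only finitely many constants. Hence a tame series is defined, by the same steps, over a finitely generated $k$-subalgebra $\mathcal R\subset K$. Only countably many series are defined in this way over a given $\mathcal R$. If $g$ is convergent, they become convergent under every $k$-algebra homomorphism $\mathcal R\to\mathbf k$.

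*Germs.* Let $A$ range over the Artinian local $K$-algebras with residue field $K$. A *germ* is a functor $D$ of $A$ such that $D(K)$ is a point and
$$D(A'\times_AA'')=D(A')\times_{D(A)}D(A'')$$
whenever $A''\to A$ is surjective. Its tangent space is $D(K[\varepsilon])$. A morphism $D\to E$ is *smooth* if $D(A)\to D(A')\times_{E(A')}E(A)$ is onto for every surjection $A\to A'$. We use two standard facts, cf. [Sc].

**(G1)** A subfunctor of a germ onto which another germ maps smoothly is itself a germ.

**(G2)** Let $D\to E$ be a morphism of germs over a germ $T$. Suppose that $D\to T$ is smooth and that the tangent space of the fiber of $D$ maps onto that of the fiber of $E$. Then $D\to E$ is smooth.

For (G1), lift the two points to be glued, one after the other, and glue the lifts. For (G2), lift along a small extension over $T$ and correct by a tangent vector of the fiber.

## 3. Weierstrass division and deflation

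A *system* is a vector $h\in K[[x,y-s(0)]]^p$ together with a solution $s\in\Lambda^m$. Its germ $D_h$ assigns to $A$ the set of solutions in $(A\otimes\Lambda)^m$ which reduce to $s$.

Let $\pi:D\to E$ be a morphism of germs. A tangent vector $v$ of $D$ is *vertical* if $\pi(v)=0$. The *deflation* $\delta D\subset D$ consists of the points $y\in D(A)$ along which every vertical $v$ extends. This means that some point of $D(A[\varepsilon])$ reduces to $y$ modulo $\varepsilon$, reduces to $v$ modulo $\mathfrak m_A$, and has image in $E$ independent of $\varepsilon$.

Deflation commutes with passing to the fiber of $\pi$. If no $\pi$ is specified, $E$ is a point. In finite dimensions this is the deflation of numerical algebraic geometry [LVZ, HaW].

**Lemma 3.1.** *(a) If $\varphi:D'\to D$ is a smooth morphism of germs over $E$, then $\delta D'=\varphi^{-1}(\delta D)$.*

*(b) Let $h$ be a system in unknowns $y=(y',y'')$, and let $\pi$ be the projection to $y'$. Let $v_1,\dots,v_q$ generate the $\Lambda$-module $\ker\partial_{y''}h(s)$. Then the germ of the deflated system*
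$$h=0,\qquad \partial_{y''}h\cdot\xi_1=\dots=\partial_{y''}h\cdot\xi_q=0,$$
*with solution $(s,v_1,\dots,v_q)$, maps smoothly onto $\delta D_h$.*

*Proof.* (a) The vertical vectors of $D'$ map onto those of $D$, which gives the inclusion $\subset$. Conversely, let $\varphi(y')\in\delta D(A)$ and let $v'$ be vertical. The pair $(y',v')$ is a point of $D'(A\times_KK[\varepsilon])$ whose image in $D$ has the required extension to $A[\varepsilon]$. By smoothness this extension lifts to $D'$.

(b) By $\Lambda$-linearity, $y\in D_h(A)$ lies in $\delta D_h$ exactly when each $v_j$ lifts to the kernel of $\partial_{y''}h(y)$. In that case the lifts generate the kernel over every quotient of $A$, by induction on the length. Hence kernel vectors over a quotient lift to $A$. ∎

Iterating, we obtain systems $h^{(j)}$ with smooth morphisms $D_{h^{(j)}}\to\delta^jD_h$. They are polynomial or tame if $h$ is. If $D_h\to D$ is smooth over $E$, then by (G1) all $\delta^jD$ are germs, and $D_{h^{(j)}}\to\delta^jD$ is smooth.

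In the rest of this section $E$ is a point, and $F$ denotes the fraction field of $\Lambda$.

**Lemma 3.2.** *For large $j$, some $c$ equations of $h^{(j)}$ generate the ideal of all its equations in the power series ring over $F$ centered at its solution, and they have a $(c\times c)$ Jacobian minor which is non-zero at this solution.*

*Proof.* Let first $n=0$. Embed $D_h$ minimally, so that it is defined by an ideal $I\subset(y)^2$ of $K[[y]]$. Then $\delta D_h$ is defined by $I$ and the partial derivatives of its generators. In characteristic zero this ideal is strictly larger unless $I=0$. By Noetherianity, $\delta^jD_h$ is smooth for large $j$, and so is $D_{h^{(j)}}$.

In general, regard $h$ as a system in $F[[y-s]]$ over the field $F$. The $v_j$ also generate the kernel over $F$, so $h^{(j)}$ is a $j$-fold deflated system over $F$. It therefore defines a regular ring for large $j$, which is the assertion. ∎

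Let now $h=(h_1,\dots,h_c)$ and $y=(y',y'')$, where $y''$ has $c$ entries. Let $J$ be the determinant and $J^*$ the adjugate of $\partial_{y''}h$. If $J(\bar y)=qe$, Taylor expansion gives
$$J^*(\bar y)\,h\big(\bar y+(q^2a',qa'')\big)=J^*h(\bar y)+q^2\big(e\,a''+J^*\partial_{y'}h(\bar y)\,a'+H\big),\tag{3.1}$$
where $H$ is at least quadratic in $(a',a'')$. This is the identity underlying [Pl, Dr, HW].

**Theorem 3.3 (Termination of deflation).** *For every system $h$, the germ $\delta^jD_h$ is smooth for large $j$.*

*Proof.* We use induction on $n$; the case $n=0$ was treated above. By Lemmas 3.1 and 3.2 we may assume that $h=(h_1,\dots,h_c)$ and $J(s)\ne0$. Omitting the other equations does not change the germ, because $A\otimes\Lambda\subset A\otimes F$. Translate so that $s=0$. After a linear change of $x$, the series $J(0)$ is a unit times a Weierstrass polynomial $q_0$ in $x_n$, of degree $d$.

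We apply Drinfeld's reduction [Dr]. Let $D'(A)$ be the set of pairs $(q,\bar y)$ of polynomials in $x_n$ over $A\otimes K[[x_1,\dots,x_{n-1}]]$ such that:

- $q$ is monic of degree $d$ and reduces to $q_0$;
- $\bar y$ reduces to $0$, with $\deg\bar y'<2d$ and $\deg\bar y''<d$;
- $q$ divides $J(\bar y)$, and $q^2$ divides $J^*h(\bar y)$.

By Weierstrass division, $D'$ is the germ of a system in $n-1$ variables, whose unknowns are the coefficients of $q$ and $\bar y$.

Given $y\in D_h(A)$, let $q$ be the Weierstrass polynomial of $J(y)$, and divide $y=\bar y+(q^2a',qa'')$. By (3.1), $(q,\bar y)\in D'(A)$.

Conversely, let $(q,\bar y)\in D'(A)$, and let $a'$ have entries in $\mathfrak m_A\otimes\Lambda$. Then $e=J(\bar y)/q$ is a unit, and multiplication by $q$ and by $J^*(\bar y)$ is injective. By (3.1) there is a unique $a''$ with entries in $\mathfrak m_A\otimes\Lambda$ for which $y=\bar y+(q^2a',qa'')$ solves $h$. The Weierstrass polynomial of $J(y)$ is $q$.

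Thus $D_h$ is the product of $D'$ with a smooth germ. Lemma 3.1(a) and the induction hypothesis finish the proof. ∎

We also need Płoski's theorem [Pl] for tame series. The proof is his.

**Proposition 3.4.** *Let $h$ be a tame system with solution $s$. There are a tame vector $P(x,\omega)$ and a vector $w$ with entries in $\mathfrak m$ such that $h(x,P)=0$ and $P(x,w)=s$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Assume $s(0)=0$. By Lemma 3.2 we may again take $h=(h_1,\dots,h_c)$ with $J(s)\neq0$. Indeed, a family through $s$ which solves these $c$ equations solves the others, as one sees in $F[[\omega-w]]$.

After a linear change of $x$, let $q_0$ be the Weierstrass polynomial of $J(s)$, and divide $s=\bar s+x_nq_0^2a$. Then $J(\bar s)$ is $q_0$ times a unit, and $x_nq_0^2$ divides $h(\bar s)$.

The conditions $q\mid J(\bar y)$ and $q^2\mid h(\bar y)$ form a tame system in $n-1$ variables for the coefficients of $q$ and $\bar y$. By induction it has a tame family of solutions through $(q_0,\bar s)$. For this family, $e$ is a unit and $J^*h(\bar y)/q^2$ vanishes at the origin. Solve (3.1) for $a''$ by the implicit function theorem, and put $P=\bar y+(q^2a',qa'')$, with $a'$ as additional parameters. By uniqueness of the implicit function, this family passes through $s$. ∎

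## 4. Desingularization of constant rank

We prove Theorem 1.4. Let $u\in\Lambda^M$ be the image of $P$. All derivations are $K$-linear.

A *chart* is a factorization $X\to B\to\Lambda$ with $B$ smooth over $K$. By Popescu's theorem charts exist. Moreover, every chart maps to one which contains finitely many prescribed elements of $\Lambda$ and satisfies finitely many prescribed relations among them. We say that the second chart *dominates* the first. Put
$$L_B=\{\xi P,\ \xi\in\operatorname{Der}(B,\Lambda)\}\subset\Lambda^M,\qquad Q_B=\operatorname{coker}\big(\operatorname{Der}(B,B)\to B^M\big).$$
The chart is *good* at a prime $\mathfrak p$ of $\Lambda$ if $\operatorname{Tor}_1^B(Q_B,\Lambda_{\mathfrak p})=0$. Since $\operatorname{Der}(B,B)$ is projective, this says that the derivations $B\to\Lambda_{\mathfrak p}$ killing $P$ are generated by the derivations $B\to B$ killing $P$. We must find a chart which is good at all primes.

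For a complete regular local $K$-algebra $R$ containing the entries of $u$, define the *content*
$$C(R)=\{\partial u,\ \partial\in\operatorname{Der}(R,R)\}\subset R^M.$$
For every chart, $L_B\widehat\Lambda_{\mathfrak p}$ contains $C(\widehat\Lambda_{\mathfrak p})$. A prime $\mathfrak q$ is *rigid* if every derivation of $\widehat\Lambda_{\mathfrak q}$ which kills $u$ preserves the maximal ideal.

**Lemma 4.1.** *(a) Let $R\to R'$ be a flat local homomorphism of complete regular local $K$-algebras with regular closed fiber. Then $C(R')=C(R)R'$.*

*(b) Let $B_0$ be a chart, $\mathfrak q$ a prime, $R=\widehat\Lambda_{\mathfrak q}$ and $N\ge1$. There is a chart $B_1$ dominating $B_0$ such that every derivation $B_1\to\Lambda$ agrees on $B_0$, modulo $\mathfrak q^NR$, with a derivation of $R$.*

*(c) Let $\mathfrak q$ be rigid and $R=\widehat\Lambda_{\mathfrak q}$. For large $N$, every derivation $\partial$ of $R$ with $\partial u\in\mathfrak q^NR^M$ preserves $\mathfrak qR$.*

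*Proof.* Write $R=\kappa[[z]]$ with a coefficient field $\kappa\supset K$. A derivation from $R$ to a complete local ring under $R$ is determined by its values on $z$ and on a transcendence basis of $\kappa/K$, and these values are arbitrary.

(a) We can write $R'=\kappa'[[z,z']]$ with $\kappa\subset\kappa'$. So derivations of $R$ extend to $R'$, which gives $\supset$. Conversely, modulo a given power of the maximal ideal, $u$ is a polynomial in $z$ whose coefficients are algebraic over finitely many basis elements. The chain rule then gives $\subset$ modulo every power of the maximal ideal of $R'$, and Krull's intersection theorem concludes.

(b) The Artinian ring $\bar R=R/(z_1^N,z_2^N,\dots)$ is self-injective. The kernel of $\Omega_{B_0}\otimes\bar R\to\Omega_\Lambda\otimes\bar R$ is finitely generated, so it already dies in $\Omega_{B_1}\otimes\bar R$ for some chart $B_1$. A derivation of $B_1$ therefore restricts to a linear form on $\Omega_{B_0}\otimes\bar R$ which kills this kernel. By self-injectivity the form extends to a derivation $\Lambda\to\bar R$. This extends to $R$ by continuity and lifts to a derivation $R\to R$.

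(c) By Artin–Rees, $C(R)\cap\mathfrak q^NR^M\subset\mathfrak q\,C(R)$ for large $N$. So $\partial$ is the sum of a derivation killing $u$ and a derivation with values in $\mathfrak qR$. ∎

*Proof of Theorem 1.4.* Suppose that a chart $B$ is good outside $V(\mathfrak a)$, where $\mathfrak a\ne\Lambda$ is a radical ideal whose minimal primes are rigid. This holds for any chart with $\mathfrak a=0$. We construct a new chart with the same property for a strictly larger ideal. By Noetherianity this proves the theorem.

*Step 1: The directions to be preserved.* After localizing, $B$ is étale over a polynomial ring $K[\omega]$. Put $L=L_B$, and let $\bar L$ be the set of vectors which lie in $L_{\mathfrak p}$ for all $\mathfrak p\notin V(\mathfrak a)$. By Artin–Rees there is $c\geq1$ such that, for all $N\ge 2c$,
$$\mathfrak a^NL\ \subset\ \Theta:=\bar L\cap\mathfrak a^N\Lambda^M\ \subset\ \mathfrak a^{N-c}L.$$
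Fix $N$ so large that Lemma 4.1(c) holds for all minimal primes of $\mathfrak a$.

Choose a chart $B_0$ dominating $B$, an ideal $I\subset B_0$ generating $\mathfrak a$, and elements $\eta_{j\nu}\in I^{N-c}$, such that the vectors
$$\theta_j=\sum_\nu\eta_{j\nu}\,\partial P/\partial\omega_\nu$$
have entries in $I^N$ and their images generate $\Theta$. Choose $B_1$ as in Lemma 4.1(b), simultaneously for all minimal primes $\mathfrak q$ of $\mathfrak a$. Then
$$L_{B_1}\subset\Theta\widehat\Lambda_{\mathfrak q}+C(\widehat\Lambda_{\mathfrak q})\quad\text{for these }\mathfrak q,\tag{4.1}$$
since $\mathfrak a^NL\subset\Theta$. Moreover, for $\xi\in\operatorname{Der}(B_1,\Lambda)$,
$$\xi P\in\mathfrak a^N\Lambda^M\ \Longrightarrow\ \xi(I^N)\subset\mathfrak a^N.\tag{4.2}$$
Indeed, Lemma 4.1(c) gives $\xi(I)\subset\mathfrak q$ for each $\mathfrak q$, hence $\xi(I)\subset\mathfrak a$.

*Step 2: The kernel lifts along these directions.* Introduce variables $\tau_j$, and let $B'=B\otimes_{K[\omega]}B_1[\tau]$, where $\omega_\nu\mapsto\omega_\nu+\sum_j\tau_j\eta_{j\nu}$. This algebra is étale over $B_1[\tau]$. It has homomorphisms
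$$B'\to B_1[[\tau]]\to\Lambda[[\tau]]\xrightarrow{\tau=0}\Lambda,$$
which make it a chart dominating $B$. The image of $P$ in $B_1[[\tau]]^M$ is
$$P(\tau)=P+\sum_j\tau_j\theta_j+\sum_{|\alpha|\ge2}\tau^\alpha P_\alpha.$$
All its non-constant coefficients have entries in $I^NB_1$, because $2(N-c)\ge N$. We have $L':=L_{B'}=L_{B_1}+\Theta$.

We claim that every derivation $B'\to\Lambda$ killing $P$ lifts to a derivation $B'\to\Lambda[[\tau]]$ killing $P$. Write the given derivation as $\xi+\sum c_j\partial_{\tau_j}$, with $\xi\in\operatorname{Der}(B_1,\Lambda)$. We keep $\xi$ fixed and replace the $c_j$ by series $c_j(\tau)$, order by order, so that
$$\zeta P:=\xi P(\tau)+\sum_jc_j(\tau)\,\partial_{\tau_j}P(\tau)$$
vanishes.

Since $\xi P\in\Theta$, (4.2) shows that all coefficients of $\zeta P$ lie in $\mathfrak a^N\Lambda^M$. Suppose that $\zeta P\equiv0$ modulo $(\tau)^e$. Let $\mathfrak p\notin V(\mathfrak a)$, and restrict $\zeta$ to $B$. As $B$ is good at $\mathfrak p$, we can subtract from this restriction $\Lambda_{\mathfrak p}[\tau]$-multiples of derivations $B\to B$ killing $P$, until it vanishes modulo $(\tau)^e$. Hence the coefficients of $\zeta P$ of degree $e$ lie in $L_{\mathfrak p}$.

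These coefficients therefore lie in $\bar L\cap\mathfrak a^N\Lambda^M=\Theta$. We cancel them by changing the $c_j(\tau)$ in degree $e$. This proves the claim.

The case $c_j=0$, $e=1$ shows that $\xi P=0$ implies $\xi\theta_j\in\Theta$. By flatness, the corresponding statement holds for derivations of $B_1$ with values in $R=\widehat\Lambda_{\mathfrak r}$, for any prime $\mathfrak r$. In particular,
$$\Theta R\text{ is stable under every derivation of }R\text{ which kills }u.\tag{4.3}$$

*Step 3: The new chart.* Lift, by Step 2, finitely many generators of the module of derivations $B'\to\Lambda$ killing $P$. By Popescu's theorem, $B'\to\Lambda[[\tau]]$ factors through a smooth $K$-algebra $B''$ such that these lifts come from derivations $B'\to B''$ killing $P$. Setting $\tau=0$ makes $B''$ a chart, and
$$\operatorname{Tor}_1^{B''}(Q_{B'}\otimes B'',\Lambda)=0.$$
Put $L''=L_{B''}$. The derivations $\partial_{\tau_j}$ at $\tau=0$ show that $\Theta\subset L''\subset L'$.

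Let $\mathcal K$ be the kernel of the surjection $Q_{B''}\to Q_{B'}\otimes B''$. The vanishing of Tor gives $\mathcal K\otimes\Lambda=L'/L''$. By Nakayama's lemma, $B''$ is good outside the support of $L'/L''$.

For a ring $R$ as in the definition of the content which is also a $\Lambda$-algebra, put $W(R)=\Theta R+C(R)$. Since $L''\widehat\Lambda_{\mathfrak r}\supset W(\widehat\Lambda_{\mathfrak r})$, the support of $L'/L''$ is contained in
$$\mathcal S=\{\mathfrak r,\ L'\not\subset W(\widehat\Lambda_{\mathfrak r})\}.$$
Outside $V(\mathfrak a)$ we have $\Theta=L\supset L'$, so $\mathcal S\subset V(\mathfrak a)$. By (4.1), $\mathcal S$ contains no minimal prime of $\mathfrak a$.

*Step 4: The minimal elements of $\mathcal S$ are rigid.* Let $\mathfrak r\in\mathcal S$ be non-rigid, and put $R=\widehat\Lambda_{\mathfrak r}$. There are a derivation $\partial$ of $R$ and an element $t\in\mathfrak rR$ with $\partial u=0$ and $\partial t=1$. By Zariski's lemma [Ma, Thm. 30.1], $R=R_1[[t]]$, where $R_1=\ker\partial$ is a complete regular local ring. It contains $K$ and the entries of $u$.

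Let $\mathfrak P$ be the prime of $R$ generated by the maximal ideal of $R_1$, and let $R'$ be the completion of $R_{\mathfrak P}$. Put $\mathfrak p=\mathfrak P\cap\Lambda$, so that $\mathfrak p\subsetneq\mathfrak r$.

Lemma 4.1(a) applies to $R_1\to R$ and to $R_1\to R'$. Since $\Lambda$ is excellent, it also applies to $\widehat\Lambda_{\mathfrak p}\to R'$. Hence
$$W(R)R'=W(R')=W(\widehat\Lambda_{\mathfrak p})R'.$$

The module $C(R)$ is extended from $R_1$. So is $\Theta R$: by (4.3) it contains, with each $v$, the constant term $\sum_j(-t)^j\partial^jv/j!$, and hence all coefficients of $v$. Therefore all associated primes of $R^M/W(R)$ are extended from $R_1$ and lie in $\mathfrak P$. It follows that $W(R)=R^M\cap W(R)R'$.

So $L'\subset W(\widehat\Lambda_{\mathfrak p})$ would imply $L'\subset W(R)$, which is false. Thus $\mathfrak p\in\mathcal S$, and $\mathfrak r$ is not minimal in $\mathcal S$.

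Finally, below each of the finitely many minimal primes of the support of $L'/L''$, choose a minimal element of $\mathcal S$. Let $\mathfrak a'$ be the intersection of these primes. Then $\mathfrak a'\supsetneq\mathfrak a$, the minimal primes of $\mathfrak a'$ are rigid, and $B''$ is good outside $V(\mathfrak a')$. ∎

**Corollary 4.2.** *Assume that $x$ is part of $P$, and let $B$ be as in Theorem 1.4. Let $D_B(A)$ be the set of $K[x]$-algebra homomorphisms $B\to A\otimes\Lambda$ lifting the given one. Then evaluation at $P$ maps $D_B$ smoothly onto a subgerm of the germ of deformations of $u$.*

*Proof.* Let $\phi_\mu$ generate the derivations $B\to B$ killing $P$. For $a_\mu\in\mathfrak m_A\otimes\Lambda$, the automorphism $\exp(\sum a_\mu\phi_\mu)$ of $B\otimes A\otimes\Lambda$ acts on $D_B(A)$ and preserves the value of $P$.

If two points have the same value and agree modulo $\mathfrak m_A^e$, their difference modulo $\mathfrak m_A^{e+1}$ is a derivation killing $P$. It can be removed by such an automorphism. So these automorphisms act transitively on each fiber. Since they lift along surjections of Artinian rings, $D_B$ is smooth over its image. This image is a germ by (G1). ∎

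## 5. Parametrization theorem

Let $\omega=(\omega^1,\dots,\omega^r)$ be blocks of new variables. A *nested vector field of level $i$* is a derivation $\xi=\sum_{j\ge i}\xi^j\cdot\partial_{\omega^j}$, where $\xi^j$ has entries in $K[[x^j,\omega^{\le j}]]$.

**Theorem 5.1 (Nested parametrization of constant rank).** *Let $s\in\mathcal Y(K)$. There are tame vectors $P^i\in K[[x^i,\omega^{\le i}]]^{m_i}$ and a nested vector $w$ without constant term such that*
$$f(x,P)=0,\qquad P(x,w)=s,$$
*and such that the following holds. For each $i$, every vector over $\Lambda_i$ in the kernel of $M_i=\partial_{\omega^i}P^i(x,w)$ equals $\xi^i(x,w)$ for a nested vector field $\xi$ of level $i$ with $\xi P=0$.*

*Proof.* We may assume that the system has the form (2.1). Indeed, the added unknowns are nested functions of the original ones, so dropping them at the end does not change the kernels of the $M_i$.

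*Step 1: Descending through the blocks.* As in the proof of nested approximation [Po], we treat one block at a time. We construct finitely generated $K[x^i]$-algebras $X_i$ with homomorphisms to $\Lambda_i$, and with elements $y^{\le i}$ mapping to $s^{\le i}$. We start with $X_r=K[x,y]/(\tilde f)$.

Given $X_i$, apply Theorem 1.4 to the vector $(x^i,y^{\le i})$, and present the resulting algebra $B$ by a polynomial system having $y^{\le i}$ among its unknowns. By Corollary 4.2, its germ maps smoothly onto a germ $E_i$ of deformations of $s^{\le i}$. Here all blocks are allowed to depend on all of $x^i$. If $i=1$, add the equations $g=0$ to the system and to $E_1$; the morphism remains smooth.

Let $V_i$ be the germ of all deformations of $s^{<i}$ with entries in $A\otimes\Lambda_i$, and deflate relative to the projection to $V_i$. By Lemma 3.1 and Theorem 3.3, finitely many steps give a system $h_i$ with two properties:

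- $D_{h_i}$ maps smoothly onto a subgerm $F_i\subset E_i$;
- the fiber of $D_{h_i}\to V_i$ is smooth.

By the second property, $h_i$ has a solution $s_i(\tau)$ in $\Lambda_i[[\tau]]$, for finitely many variables $\tau$, which extends the given solution, has $y^{<i}=s^{<i}$, and whose $\tau$-derivatives at $0$ generate the tangent module of the fiber.

Let $i\ge2$, so that $h_i$ is polynomial. Apply Popescu's theorem to the regular homomorphism $\Lambda_{i-1}[x^i]\to\Lambda_i[[\tau]]$ and the solution $s_i(\tau)$. The resulting factorization is defined over a finitely generated $K[x^{i-1}]$-subalgebra $X_{i-1}\subset\Lambda_{i-1}$ containing $s^{<i}$. We obtain a smooth $X_{i-1}[x^i]$-algebra $C_i$, a solution of $h_i$ in $C_i$ with $y^{<i}=s^{<i}\in X_{i-1}$, and a homomorphism $C_i\to\Lambda_i[[\tau]]$ sending this solution to $s_i(\tau)$.

After localizing, $C_i$ has étale coordinates $\omega^i$ over $X_{i-1}[x^i]$ which vanish at the origin. Let $w^i$ be their values at $\tau=0$.

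For $i=1$, apply Proposition 3.4 to $h_1$ and $s_1(\tau)$, in the variables $(x^1,\tau)$. Let $\omega^1$ consist of $\tau$ and the parameters of the resulting family. Let $w^1$ be their values at $\tau=0$.

*Step 2: The family.* We now have a homomorphism $X_1\to K[[x^1,\omega^1]]$ with tame values. Inductively, $X_{i-1}\to K[[x^{i-1},\omega^{<i}]]$ extends by the implicit function theorem to a homomorphism $C_i\to K[[x^i,\omega^{\le i}]]$ with tame values. This gives a solution of $h_i$, and hence a homomorphism from $X_i$. By uniqueness, these homomorphisms specialize at $\omega=w$ to the given ones. Let $P^i$ be the image of $y^i$. Then $P$ solves (2.1), and $P(x,w)=s$.

Let $T_i$ be the germ of all nested deformations of $w^{\le i}$, and let $T_0$ be a point. The family defines a morphism
$$T_i\to T_{i-1}\times_{V_i}D_{h_i}.$$
The projection $T_i\to T_{i-1}$ is smooth. The $\tau$-derivatives of $s_i(\tau)$ at $0$ are $\Lambda_i$-combinations of the $\omega^i$-derivatives of the family at $w$. So the morphism is surjective on the tangent spaces of the fibers over $T_{i-1}$, and it is smooth by (G2). Composing with $D_{h_i}\to F_i$, we find that
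$$T_i\to T_{i-1}\times_{V_i}F_i\quad\text{is smooth.}\tag{5.1}$$

*Step 3: The vector fields.* Let $v\in\ker M_i$. Put $\xi^j=0$ for $j<i$. For $j\geq i$ we construct $\xi^j$, assuming that $\xi^{<j}$ is given and kills $P^{<j}$.

Put $\sigma=\omega^{\le j}-w^{\le j}$ and $A_e=K[\sigma]/(\sigma)^e$. Then $K[[x^j,\omega^{\le j}]]=\Lambda_j[[\sigma]]$ is the limit of the rings $A_e\otimes\Lambda_j$. The pair
$$\big(\omega^{<j}+\varepsilon\xi^{<j},\ P^{\le j}(x,\omega)\big)$$
is a point of $T_{j-1}\times_{V_j}F_j$ over $A_e[\varepsilon]$, for every $e$. We lift it to a point $\omega^{\le j}+\varepsilon\xi^{\le j}$ of $T_j$, by induction on $e$.

For $e=1$, take $\xi^j=v$ if $j=i$, and any lift given by (5.1) if $j>i$. To pass from $e$ to $e+1$, apply (5.1) to the surjection $A_{e+1}[\varepsilon]\to A_{e+1}\times_{A_e}A_e[\varepsilon]$. In the limit we obtain $\xi^j$ with $P^j(x,\omega+\varepsilon\xi)=P^j(x,\omega)$, that is, $\xi P^j=0$. ∎

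## 6. Factorization theorem

**Theorem 6.1 (Cartesian factorization).** *The scheme $\mathcal Y$ is covered by countably many subschemes $\mathcal C$ with the following properties.*

*(a) $\mathcal C$ is closed in a principal open subset of $\mathcal A$. A projection onto coefficients maps it isomorphically onto $Z\times\mathcal V$, with $Z$ of finite type and $\mathcal V$ a monomial module.*

*(b) Under the hypothesis of Theorem 1.1(b), a $\mathbf k$-point of $\mathcal C$ is convergent if and only if its component in $\mathcal V$ is.*

*Proof.* Let $s$ be a point of $\mathcal Y$, and take for $K$ its residue field. Let $P$ and $w$ be as in Theorem 5.1.

*Step 1: The slice.* Order the monomial vectors of $\Lambda_i^{m_i}$ first by degree and then lexicographically. Let $\Delta_i$ be the set of initial (smallest) monomials of the elements of $\operatorname{im}M_i$. It consists of the multiples of finitely many monomial vectors $\beta$. Let $b$ bound their degrees, for all $i$.

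Choose polynomial vectors $\eta_\beta$ such that $M_i\eta_\beta$ is $\beta$ plus larger monomials. For $\mu\in\Delta_i$, write $\mu=x^\alpha\beta$ with the first $\beta$ dividing $\mu$, and put $\eta_\mu=x^\alpha\eta_\beta$. For a vector $\lambda=\sum\lambda_\mu\mu$ supported on the $\Delta_i$, put $\eta(\lambda)=\sum\lambda_\mu\eta_\mu$.

Choose finitely many nested vector fields $\xi_\nu$ killing $P$, such that those of level $i$ give generators of $\ker M_i$. There is a constant $c$ such that every nested vector of order at least $e>c$ can be written as
$$\eta(\lambda)+\zeta(w),\qquad\zeta=\sum a_\nu\xi_\nu,\tag{6.1}$$
where $\lambda$ and the $a_\nu$ have order at least $e-c$, and $a_\nu\in\Lambda_i$ if $\xi_\nu$ has level $i$.

To see this, apply $M_1$ to the first block. Successive cancellation of initial terms writes the result as $M_1\eta(\lambda^1)$, with $\lambda^1$ of order at least $e$. After subtracting $\eta(\lambda^1)$, the first block lies in $\ker M_1$. By Artin–Rees it can be removed by fields of level $1$, with a bounded loss of order. Continue with the next block.

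Fix $d>\max(2b,c)$. Let $\mathcal V_0$ be the monomial module of vectors of order at least $d$ supported on the $\Delta_i$, and let $\pi:\mathcal A\to\mathcal V_0$ be the projection. Let $w_0$ be the polynomial truncation of $w$ modulo $\mathfrak m^{d+c}$. Define
$$\Psi(\lambda)=P\big(x,w_0+\eta(\lambda)\big),\qquad\lambda\in\mathcal V_0.$$
We have $w_0+\eta(\lambda)\equiv w$ modulo $\mathfrak m^{d-b}$, and $d-b>b$. Hence, for all $\lambda$,
$$\partial_{\omega^i}P^i\big(x,w_0+\eta(\lambda)\big)\,\eta_\beta=\beta+\text{larger monomials}.\tag{6.2}$$
So for $\mu\in\Delta_i$, the derivative $\partial\Psi^i/\partial\lambda_\mu$ has initial term $\mu$. In characteristic zero it follows that the $\mu$-coefficient of $\Psi^i$ is $\lambda_\mu$ plus a polynomial in the coordinates which belong to earlier blocks or to smaller monomials of block $i$. Thus $\pi\circ\Psi$ is a triangular automorphism of $\mathcal V_0$.

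*Step 2: The slice contains $s$.* We construct nested vectors $w'$ and $w''=w_0+\eta(\lambda)$ such that
$$P(x,w')=s,\qquad w'\equiv w\bmod\mathfrak m^d,\qquad w'\equiv w''\bmod\mathfrak m^e,$$
for increasing $e$. We start with $w'=w$, $w''=w_0$ and $e=d+c$.

Write $w'-w''=\eta(\lambda')+\zeta(w)$ as in (6.1). Replace $w''$ by $w''+\eta(\lambda')$, and replace $w'$ by its image under the flow $\exp(-\zeta)$. This flow converges $\mathfrak m$-adically and preserves nestedness and $P$. The new difference is congruent to $\zeta(w)-\zeta(w')$ modulo $\mathfrak m^{2(e-c)}$. Its order is therefore at least $e-c+d>e$.

The corrections tend to zero. In the limit, $s=\Psi(\lambda)$ for some $\lambda\in\mathcal V_0(K)$.

*Step 3: Spreading out.* The data $P$, $w_0$, $\eta_\beta$ are defined over a finitely generated $k$-subalgebra $\mathcal R\subset K$. The field $K$ is generated by the coefficients of $s$. So we may take
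$$\mathcal R=k\big[\rho(s),\,1/q(\rho(s))\big],$$
where $\rho:\mathcal A\to\mathbb A^l$ is the projection onto finitely many coefficients and $q$ is a polynomial. Then $Z_0=\operatorname{Spec}\mathcal R$ is closed in $\{q\ne0\}\subset\mathbb A^l$, and $\Psi$ is a morphism $Z_0\times\mathcal V_0\to\mathcal Y$.

Compose it with the inverse of the triangular automorphism of Step 1. This gives $\Phi:Z_0\times\mathcal V_0\to\mathcal Y$ with $\pi\Phi(z,v)=v$. Put
$$\mathcal C=\{y\in\rho^{-1}(Z_0),\ y=\Phi(\rho y,\pi y)\}.$$
This subscheme is closed in $\{q\circ\rho\neq0\}$ and contains $s$ by Step 2.

The projection $(\rho,\pi)$ maps $\mathcal C$ isomorphically onto the subscheme of $Z_0\times\mathcal V_0$ defined by $\rho\Phi(z,v)=z$. These finitely many equations involve only finitely many coordinates of $v$. So the subscheme has the form $Z\times\mathcal V$, with $\mathcal V=\mathcal V_0\cap\mathfrak m^e$ for large $e$.

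The scheme $\mathcal C$ is determined by $\rho$, $q$, $\mathcal R$, the tame vector $P$ over $\mathcal R$, and finitely many further polynomial and discrete data. Since $k$ is countable, only countably many $\mathcal C$ arise as $s$ varies. This proves (a).

*Step 4: Convergence.* Let $y=\Psi(\lambda)$ be a $\mathbf k$-point of $\mathcal C$. After specializing $\mathcal R\to\mathbf k$, the vector $P$ is convergent. It suffices to show that $\lambda$ is convergent if $\pi y$ is. We use the usual Banach space argument for division, as in [HM], working over the completion of $\mathbf k$.

Assume that $\lambda^{<i}$ is convergent. Write $\lambda^i=\lambda_0+\nu$, where $\lambda_0$ is a polynomial truncation and $\nu$ has order at least $4b+4$. Decompose $\nu=\sum\nu_\beta\beta$ as in Step 1. By (6.2), $\nu$ is the unique formal solution, supported like $\lambda^i$, of an equation
$$\nu+\pi\Big(\sum_\beta\nu_\beta r_\beta+H\big(x,(\nu_\beta)\big)\Big)=t.$$
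Here $t$, $r_\beta$ and $H$ are convergent, $t$ has order at least $4b+4$, the vector $r_\beta$ contains only monomials larger than $\beta$, and $H$ is at least quadratic in the $\nu_\beta$.

Give the variables weights in $[1,2]$ and the basis vectors weights in $[0,1]$, such that each $\beta$ has smaller weight than all larger monomials. Use the $\ell^1$-norm in which a monomial vector of weight $\ell$ has norm $\epsilon^\ell$. As $\epsilon\to0$ we have
$$\|r_\beta\|/\|\beta\|\to0,\qquad\|\nu_\beta\|\le\epsilon^{-2b-1}\|\nu\|,\qquad\|t\|=O(\epsilon^{4b+4}).$$
On the ball $\|\nu\|\le\epsilon^{4b+3}$, the term $H$ has Lipschitz constant $O(\epsilon)$. For small $\epsilon$, the contraction principle gives a solution in this ball. It coincides with the formal solution, so $\lambda^i$ is convergent. ∎

## 7. Partition of nested arquile varieties

*Proof of Theorem 1.1.* Call a subset of $\mathcal A$ a *cylinder* if it is defined by a constructible condition on finitely many coefficients. The cylinders form a countable Boolean algebra.

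Let $\mathcal C_1,\mathcal C_2,\dots$ be the subschemes of Theorem 6.1. Each is the intersection of a closed set with a cylinder, so its complement is a countable union of cylinders. The same is then true of the complement of $\mathcal C_1\cup\dots\cup\mathcal C_{j-1}$, and these cylinders can be taken disjoint. Hence $\mathcal Y$ is a countable disjoint union of sets of the form $\mathcal C_j\cap\mathcal U$, with $\mathcal U$ a cylinder.

Under $\mathcal C_j\cong Z\times\mathcal V$, the condition defining $\mathcal U$ involves only finitely many coordinates of $\mathcal V$. Move these into the first factor by replacing $\mathcal V$ with $\mathcal V\cap\mathfrak m^e$, for large $e$. Then $\mathcal C_j\cap\mathcal U$ corresponds to $Z'\times(\mathcal V\cap\mathfrak m^e)$, where $Z'$ is a constructible subset of a scheme of finite type.

Extend scalars from $k$ to $\mathbf k$, and partition $Z'$ into finitely many smooth irreducible affine varieties. The corresponding reduced subschemes of $\mathcal Y(f)$ are cells, which proves (a). Changing finitely many coefficients does not affect convergence, so (b) follows from Theorem 6.1(b). ∎

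## 8. Examples

Let $\mathbf k=\mathbb C$. Suppose that a solution space is a countable union of subschemes of the form $Z\times\mathbb A^N$, with $Z$ of finite type and $N\le\infty$. By Chevalley's theorem, the set of values taken by any fixed coefficient is then countable or cofinite in $\mathbb C$. We give two systems for which this fails. All unknowns have zero constant term.

**Example 8.1 (Nested, but not algebraic).** This is modelled on the examples of Osgood and Gabrielov [Ga]. Take variables $x_1,x_2,x_3,t$ and the convergent series
$$b(x_1,t,\mu)=\sum_{j\ge2}x_1^j\,t\,\frac{e^\mu-e^{jt}}{\mu-jt}.$$
For unknowns $\ell(x_1)$, $u(x_1,x_2,x_3)$ and $\mu,v_1,v_2$ depending on all four variables, consider
$$x_1\mu=t\ell,\qquad u-b(x_1,t,\mu)=v_1(x_2-x_1e^t)+v_2(x_3-x_1e^\mu).$$
Write $\ell=x_1\lambda(x_1)$, so that $\mu=\lambda t$. The second equation implies
$$u(x_1,x_1e^t,x_1e^{\lambda t})=\sum_{j\ge2}x_1^j\,\frac{e^{\lambda t}-e^{jt}}{\lambda-j}.$$
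Conversely, a solution $u$ of this identity of order at least $2$ gives a solution of the system. If $\lambda(0)\notin\{2,3,\dots\}$, one such solution is
$$u=\sum_{j\ge2}\frac{x_1^{j-1}x_3-x_2^j}{\lambda-j}.$$

Suppose that $\lambda(0)=j_0\in\{2,3,\dots\}$ and that a solution exists. Subtracting the terms with $j\neq j_0$, we get a series $u'$ with
$$u'(x_1,x_1e^t,x_1e^{\lambda t})\equiv x_1^{j_0}\,te^{j_0t}\mod x_1^{j_0+1}.$$
Let $U$ be the initial form of $u'$; its degree is at most $j_0$. If the degree is smaller than $j_0$, then $U(1,T,T^{j_0})=0$. This is impossible, because distinct monomials of $U$ give distinct powers of $T$. If the degree is $j_0$, then $te^{j_0t}$ is a polynomial in $e^t$, which is also impossible.

So the coefficient $\lambda(0)$ takes exactly the values in $\mathbb C\setminus\{2,3,\dots\}$.

**Example 8.2 (Polynomial, but not nested).** We encode a derivative by separated variables, following [Be, DLi2]. Let $y,y_1,\ell$ depend on $x_1$, let $z,\tilde\ell$ depend on $x_2$, and let $v$ depend on both. Consider
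$$x_2\ell=x_1\tilde\ell,\qquad z=y+(x_2-x_1)y_1+(x_2-x_1)^2v,\qquad(1-x_1)(x_1^2y_1-\ell y)=x_1^4.$$
The first equation says that $\ell=\lambda x_1$ and $\tilde\ell=\lambda x_2$ for a constant $\lambda$. The second says that $z=y(x_2)$, $y_1=y'$ and $y=\sum_{j\ge3}c_jx_1^j$. The third then reads $(j-\lambda)c_j=1$ for all $j\ge3$. So $\lambda$ takes exactly the values in $\mathbb C\setminus\{3,4,\dots\}$.
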